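# Online Euclidean spanners: the optimal coefficient of log n and a planar exponent below 3/2

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Distinct points of $\mathbb R^d$ arrive one at a time. An online algorithm must maintain a $(1+\varepsilon)$-spanner on the points seen so far. It may add edges, but may not delete edges or use Steiner points. Let $S$ be the final set of $n\ge2$ points. Write MST for the weight of its minimum spanning tree and OPT for the minimum weight of a $(1+\varepsilon)$-spanner of $S$. The *lightness* is the algorithm's weight divided by MST. The *competitive ratio* is its weight divided by OPT, in the worst case over inputs of at most $n$ points. Throughout, $d\ge2$ is fixed, $0<\varepsilon\le1/2$, and implied constants depend only on $d$.

**Previous results.** The best previous upper bounds I know are due to Bhore, Filtser, Khodabandeh and Tóth [1]:

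- lightness, and hence competitive ratio, $O(\varepsilon^{-d}\log n)$, with $O(\varepsilon^{1-d}\log\varepsilon^{-1})\,n$ edges;
- competitive ratio $O(\varepsilon^{-3/2}\log\varepsilon^{-1}\log n)$ in the plane.

The best previous lower bound on the competitive ratio, in every dimension, is $\Omega(\varepsilon^{-1}\log n/\log\varepsilon^{-1})$ for $n=\Omega(1/\varepsilon)$. Bhore and Tóth [2] proved it on the line, where it is tight. In [1] it is asked whether the ratio must grow like $\varepsilon^{-f(d)}\log n$ with $f(d)\to\infty$. Offline, lightness $\Omega(\varepsilon^{-d})$ can be necessary, and the greedy spanner achieves $O(\varepsilon^{-d}\log\varepsilon^{-1})$ (Le and Solomon [3]).

**New results.**

**Theorem 1.** There is a deterministic online algorithm that maintains a $(1+\varepsilon)$-spanner with $O(\varepsilon^{1-d}\log\varepsilon^{-1})\,n$ edges and weight
$$O\!\left(\varepsilon^{-d}\log\varepsilon^{-1}+\frac{\varepsilon^{-1}\log n}{\log\varepsilon^{-1}}\right)\mathrm{MST}.$$

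**Theorem 2.** The same algorithm has competitive ratio $O(\varepsilon^{-\alpha_d}\log^3\varepsilon^{-1}\log n)$, where
$$\alpha_2=\frac{10}{7},\qquad \alpha_d=\min\Big\{\frac{3d+1}{4},\frac{d+3}{2}\Big\}\quad(d\ge3).$$

**Theorem 3.** Every online algorithm, even a randomized one, has competitive ratio

- $\Omega(\varepsilon^{-4/3})$ on some sequence of $O(1/\varepsilon)$ points in the plane;
- $\Omega\big(\varepsilon^{-d/2-1/(2d)}/\log^{1+1/d}\varepsilon^{-1}\big)$ on some sequence of $O(\varepsilon^{-d})$ points in $\mathbb R^d$.

By Theorem 1 and [2], **in every dimension the optimal competitive ratio is $\Theta(\varepsilon^{-1}\log n/\log\varepsilon^{-1})$ once $\log n\ge\varepsilon^{1-d}\log^2\varepsilon^{-1}$.** So the question of [1] has a negative answer as $n\to\infty$. The additive term in the lightness is optimal up to one logarithm, by [3].

Theorem 2 improves the exponents $3/2$ and $d$ of [1], uniformly in $n$. Together with Theorem 3, it shows that the best exponent valid for all $n$ is $d/2+O(1)$. In the plane this exponent lies between $4/3$ and $10/7$; I do not determine it exactly.

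**Tools and credit.** The proofs use one external result: every finite set in $\mathbb R^d$ has a 2-spanner of weight $O(\mathrm{MST})$ [3, 4]. The algorithm follows the level-by-level design of [1], with nets as in [5] and a greedy test in place of Yao cones. Lemma 6 is inspired by Jones's traveling salesman theorem [6]. Lemma 9 rests on the observation of Bhore and Tóth [7] that spanner paths consist mostly of nearly parallel edges. Lemma 11 refines the cone charging of [1]. The lower bounds combine the sweep and the late helper points of [2] with the facing grids of [3].

**Notation.** Put
$$\delta=\sqrt\varepsilon,\qquad\eta=\varepsilon/30,\qquad\Lambda=\log_2(1/\eta),\qquad\Delta(a,z,b)=|az|+|zb|-|ab|.$$
We assume $\varepsilon\le\varepsilon_0(d)$ for a small constant $\varepsilon_0(d)$. For larger $\varepsilon$, run the algorithm with $\varepsilon_0$; Theorem 1 then gives all the upper bounds.

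## 2. The algorithm

For each level $i\in\mathbb Z$, keep a set $N_i$, initially empty, and put $R_i=2^i/\eta$. When $a$ arrives, do the following for every $i$ such that $a$ is at distance at least $2^i$ from all points of $N_i$.

1. Set $B_i(a)=\emptyset$. Scan the points $b\in N_i$ with $|ab|\le R_i$ in nondecreasing order of $|ab|$.
2. Skip $b$ if some $b'$ already in $B_i(a)$ has $\Delta(a,b',b)\le\eta|ab'|$. Otherwise add $b$ to $B_i(a)$ and buy the edge $ab$.
3. After the scan, add $a$ to $N_i$.

Only finitely many levels buy edges, and each $N_i$ can be recomputed from the input, so each step is finite. The set $N_i$ is $2^i$-separated. Every input point is within $2^i$ of a point of $N_i$ that arrived no later.

**Lemma 4.** The graph $H$ of bought edges is always a $(1+\varepsilon)$-spanner.

*Proof.* First let $a,b\in N_i$ with $|ab|\le R_i$, where $a$ is the later point. We show $d_H(a,b)\le|ab|/(1-\eta)$ by induction on $|ab|$. If $b$ was skipped because of $b'$, then $|b'b|\le|ab|-(1-\eta)|ab'|$. Hence $d_H(a,b)\le|ab'|+|b'b|/(1-\eta)\le|ab|/(1-\eta)$.

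For arbitrary $p,q$, use induction on $|pq|$. Choose $i$ with $2\eta|pq|\le2^i<4\eta|pq|$, and take $p',q'\in N_i$ within $2^i$ of $p,q$. Then $|p'q'|\le(1+8\eta)|pq|\le R_i$, so
$$d_H(p,q)\le\Big(16\eta+\frac{1+8\eta}{1-\eta}\Big)|pq|\le(1+\varepsilon)|pq|.\qquad\square$$

**Lemma 5.** For distinct $b,b'\in B_i(a)$, with $\theta=\angle bab'$,
$$\Delta(a,b',b)>\eta|ab'|,\qquad\theta>\eta,\qquad\theta^2>\frac{\eta|bb'|}{\max\{|ab|,|ab'|\}}.$$

*Proof.* If $b'$ was scanned first, the first inequality is the rule. Otherwise
$$\Delta(a,b',b)=\Delta(a,b,b')+2(|ab'|-|ab|)>\eta|ab'|.$$
For the other two, assume $t=|ab|-|ab'|\ge0$, and write $\Delta=\Delta(a,b',b)=|bb'|-t$. Then $\Delta\le|ab'|\theta$ and $\Delta\,|bb'|\le|bb'|^2-t^2\le|ab||ab'|\theta^2$. $\square$

Consequently $|B_i(a)|=O(\varepsilon^{1-d})$. Also, a cone of angle $O(\delta)$ with apex $a$ contains $O(\delta^{1-d})$ points of $B_i(a)$. From now on, $N_i$ denotes the final set.

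**Number of edges.** Let $j=i+\lceil\Lambda\rceil+3$. Move each point of $N_j$ to a point of $N_i$ within distance $2^i$. This gives a set $A\subseteq N_i$ of $|N_j|$ points, pairwise more than $2R_i$ apart. Each $a\in A$ with $B_i(a)\ne\emptyset$ has a point of $N_i\setminus A$ within $R_i$, and these points are distinct. So at most $2(|N_i|-|N_j|)$ points buy edges at level $i$. The sum over $i$ telescopes to $O(\Lambda n)$, which proves the edge bound.

**Relevant levels.** Let $D=\operatorname{diam}S$, and put
$$I=\{i:\eta D/n^2\le2^i\le D\},\qquad L=|I|=\Theta(\log n+\Lambda).$$
Higher levels buy nothing. The distinct edges bought at lower levels weigh at most $D\le\mathrm{MST}$ in total. So only levels in $I$ matter.

For $s\le D$, an open ball of radius $s/2$ about an input point contains length at least $s/2$ of the minimum spanning tree. Hence
$$\text{every $s$-separated subset of $S$ has at most }2\,\mathrm{MST}/s\text{ points.}\tag{1}$$

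## 3. Lightness: proof of Theorem 1

We charge edges in regions that are far from collinear to a quantity that telescopes over the levels. The remaining edges behave as they do on a line.

The *excess* of a sequence $z_1,\dots,z_m$ is $\sum_j|z_jz_{j+1}|-|z_1z_m|$. By the triangle inequality, passing to a subsequence does not increase it. Let $x(Z)$ be the minimum excess of an ordering of $Z$.

Let $\mathcal Q_i$ consist of the cubes of a grid of side $R_i$ that meet $N_i$. For $Q\in\mathcal Q_i$, let $Z_Q$ be the set of points of $N_i$ within distance $R_i$ of $Q$.

**Lemma 6.** $\sum_{i\in I}\sum_{Q\in\mathcal Q_i}x(Z_Q)=O(\Lambda+\varepsilon^dL)\,\mathrm{MST}$.

*Proof.* Let $\Sigma\subset\mathbb R^d$ be the union of the edges of a 2-spanner of $S$ of weight $O(\mathrm{MST})$. Let $F(\rho)$ be the infimum of $\sum_U\operatorname{diam}U$ over finite covers of $\Sigma$ by closed sets of diameter at most $\rho$. Then $F$ is nonincreasing and $0\le F=O(\mathrm{MST})$.

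Fix $i$, put $\rho=\varepsilon^d2^i$, and take such a cover $\mathcal U$. For $Q\in\mathcal Q_i$, the shortest paths in the 2-spanner between points of $Z_Q$ form a connected set within distance $O(R_i)$ of $Q$. Let $\mathcal U_Q$ consist of the members of $\mathcal U$ that meet this set. The intersection graph of $\mathcal U_Q$ is connected. Put
$$Y_Q=\bigcup\mathcal U_Q,\qquad\nu_Q=\sum_{U\in\mathcal U_Q}\operatorname{diam}U,$$
and choose $p,q\in Y_Q$ with $|pq|=\operatorname{diam}Y_Q$.

We build a tree through $Z_Q\cup\{p,q\}$. Start with $p$, and mark one set of $\mathcal U_Q$ containing it. Every marked set will contain a tree vertex. To attach a point $z$, take a chain of distinct sets $U_1\ni z,U_2,\dots,U_k$ in $\mathcal U_Q$ in which consecutive sets meet and only $U_k$ is marked. Join $z$, through points of the consecutive intersections, to a tree vertex in $U_k$. Then mark the whole chain. This adds length at most $\sum_{j<k}\operatorname{diam}U_j+\rho$.

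The final tree has length $\ell\le\nu_Q+(|Z_Q|+1)\rho$. It can be traversed by a walk from $p$ to $q$ of length at most $2\ell-|pq|$. Therefore
$$x(Z_Q)\le2(\nu_Q-\operatorname{diam}Y_Q)+4|Z_Q|\rho.$$

Color $\mathcal Q_i$ with $O(1)$ colors so that the families $\mathcal U_Q$ of one color are disjoint. For one color, replace each family $\mathcal U_Q$ by the single set $Y_Q$. The result covers $\Sigma$ by sets of diameter at most $CR_i$, for a constant $C$. So, summing over that color,
$$\sum_Q(\nu_Q-\operatorname{diam}Y_Q)\le\sum_{U\in\mathcal U}\operatorname{diam}U-F(CR_i).$$
Also $\sum_Q|Z_Q|=O(|N_i|)$. Take the infimum over $\mathcal U$ and use (1):
$$\sum_{Q\in\mathcal Q_i}x(Z_Q)=O\big(F(\varepsilon^d2^i)-F(CR_i)+\varepsilon^d\,\mathrm{MST}\big).$$
The intervals $[\varepsilon^d2^i,CR_i]$ have overlap $O(\Lambda)$, so summing over $i$ proves the lemma. $\square$

Let $\lambda_i(a)$ be the length of the longest edge from $a$ to $B_i(a)$, or $0$ if there is none. Put $\theta_0=\sqrt\eta/4$. Call $a\in N_i$ *straight* at level $i$ if all points of $N_i$ within $R_i$ of $a$ lie in a double cone with apex $a$ and half-angle $\theta_0$.

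**Lemma 7.** For $Q\in\mathcal Q_i$, the edges bought at level $i$ by points of $Q$ have total weight at most
$$O(\varepsilon^{-d})\,x(Z_Q)+2\sum_{a\in N_i\cap Q\text{ straight}}\lambda_i(a).$$

*Proof.* Let $z_1,\dots,z_m$ be an ordering of $Z_Q$ with excess $x=x(Z_Q)$. By separation, $m=O((x+R_i)/2^i)$. Each point buys weight $O(\varepsilon^{1-d}R_i)$, which settles the case $x\ge R_i$. So assume $x<R_i$ and $m\ge2$. Then $m=O(1/\varepsilon)$.

Fix $a\in N_i\cap Q$. Let $b_1,\dots,b_k$ be the points of $B_i(a)$ that follow $a$ in the ordering. The excess of $a,b_1,\dots,b_k$ equals $\sum_{j<k}\Delta(a,b_j,b_{j+1})$. By Lemma 5, $\sum_{j<k}|ab_j|\le x/\eta$. The same applies to the reversed ordering. Thus $a$ buys weight at most $2\lambda_i(a)+2x/\eta$. The terms $2x/\eta$ sum to $O(x/\varepsilon^2)$.

It remains to bound $\sum\lambda_i(a)$ over points that are not straight. Let $e$ be the unit vector along $z_m-z_1$. The numbers $\tau_j=|z_jz_{j+1}|-\langle z_{j+1}-z_j,e\rangle$ are nonnegative and sum to $x$. A point of $N_i\cap Q$ that is not straight is an endpoint of a chord $z_jz_k$, $j<k$, making angle greater than $\theta_0$ with $e$. For such a chord,
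$$\sum_{j\le h<k}\tau_h\ge(1-\cos\theta_0)(k-j)2^i.$$
Choose a minimal family of these intervals $[j,k]$ with the same union. It has overlap at most two. So $O(x/(\varepsilon2^i))$ points are not straight. Each has $\lambda_i(a)\le R_i$, and together they contribute $O(x/\varepsilon^2)$. Since $d\ge2$, the lemma follows. $\square$

By (1), straight points contribute $O(\mathrm{MST}/\varepsilon)$ per level. The next lemma saves a further factor $\Lambda$.

**Lemma 8.** $\sum_{i\in I}\sum_{a\in N_i\text{ straight}}\lambda_i(a)=O(\varepsilon^{-1}L/\Lambda)\,\mathrm{MST}$.

*Proof.* Let $a$ be straight and $b\in B_i(a)$. Let $z$ be the first scanned point in the half of the double cone that contains $b$. It is not skipped, because every $b'$ in the opposite half has $\Delta(a,b',z)\ge|ab'|$. By Lemma 5, $|zb|<(2\theta_0)^2|ab|/\eta=|ab|/4$. Hence
$$\text{every $z'\in N_i$ earlier than $a$ with $\angle z'ab\le\pi/2$ has }|az'|>\tfrac34|ab|.\tag{2}$$

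Call $(a,i)$ a *record* if $a$ is straight at level $i$ and $\lambda_i(a)\ge2^{i+\Lambda/2}$. By (1), the other terms contribute $O(L/\delta)\,\mathrm{MST}$.

Split the records into classes by two data. The first is the integer $u=\lfloor\log_2(\lambda_i(a)/2^i)\rfloor$, which lies in $[\Lambda/2-1,\Lambda]$. The second is a unit vector $e$, from a fixed set of size $O(1)$, within angle $1/10$ of the longest edge directed away from $a$. It suffices to prove, for each class,
$$\sum_{(a,i)}2^i=O(L/\Lambda)\,\mathrm{MST}.\tag{3}$$
Indeed, we can then multiply by $2^{u+1}$ and sum a geometric series. Fix a class. Its records have the following property.

**(E)** No input point $z$ earlier than $a$ satisfies both $10\cdot2^i\le|az|\le2^{i+u-1}$ and $\angle(\vec{az},e)\le1$.

Otherwise the net point within $2^i$ of $z$ would violate (2).

Put $K=2^{\Lambda/4}$. Call $(a,i)$ *shielded* if the class contains a record $(a^+,i)$ with
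$$20\cdot2^i\le|aa^+|\le K2^i,\qquad\angle(\vec{aa^+},e)\le1/5.$$
By straightness, two level-$i$ records of the class within distance $K2^i$ determine a direction within $1/5$ of $\pm e$. So a ball of diameter $K2^i$ contains $O(1)$ unshielded level-$i$ records. By (1), $O(1+\mathrm{MST}/(K2^i))$ such balls cover $S$. Unshielded records therefore contribute $O(1+L/K)\,\mathrm{MST}$ to (3).

Now let $(a,i)$ be shielded by $a^+$. We claim that the class has no record $(a',j)$ with $3\le i-j\le\Lambda/8$ and $|aa'|\le2^i$. Suppose it does. Then
$$19\cdot2^i\le|a'a^+|\le(K+1)2^i\le2^{j+u}/100,\qquad\angle(\vec{a'a^+},e)\le1.$$
By (E) for $(a',j)$, the point $a^+$ arrived after $a'$. So it also arrived after the far endpoint $b'$ of the longest level-$j$ edge of $a'$. But $2^{j+u}\le|a'b'|<2^{j+u+1}$, which gives
$$10\cdot2^i\le|a^+b'|\le2^{i+u-1},\qquad\angle(\vec{a^+b'},e)\le1.$$
This contradicts (E) for $(a^+,i)$.

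Give each shielded record $(a,i)$ the open ball of radius $2^{i-1}$ about $a$. Balls of one level are disjoint. By the claim, every point of space lies in $O(L/\Lambda)$ of the balls. Each ball contains length at least $2^{i-1}$ of the minimum spanning tree. This proves (3). $\square$

Lemmas 6–8 bound the lightness by $O(\varepsilon^{-d}\Lambda+L+\varepsilon^{-1}L/\Lambda)$. Theorem 1 follows.

## 4. Competitive ratio: proof of Theorem 2

### 4.1 Reduction to one scale

Let $G$ be a minimum-weight $(1+\varepsilon)$-spanner of $S$. The edges bought at a level $i$ fall into $O(\Lambda)$ dyadic length classes. Fix a level and a class, and rescale so that the lengths lie in $[1,2)$. Then $N_i$ is $\eta$-separated. Fix a cube $Q$ of the unit grid, and define:

- $B(a)=\{b\in B_i(a):1\le|ab|<2\}$;
- $P=\{a\in N_i\cap Q:B(a)\ne\emptyset\}$, which we assume nonempty, and $E=\sum_{a\in P}|B(a)|$;
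- $X$, the set of points of $N_i$ within distance 2 of $Q$;
- $M$, the weight of the edges of $G$ contained in the $C$-neighborhood of $Q$.

Here $C$ is a constant large enough that this neighborhood contains all paths used below. We will prove
$$E=O(\varepsilon^{-\alpha_d}\Lambda^2M).\tag{4}$$
The values $M$ sum to $O(\mathrm{OPT})$ over all cubes. So (4) gives competitive ratio $O(\varepsilon^{-\alpha_d}\Lambda^3L)$. If $n\ge1/\delta$, then $L=O(\log n)$. Otherwise the ratio is trivially at most $n^2\le1/\varepsilon$. Thus (4) implies Theorem 2.

Consider a shortest $p$–$q$ path in $G$. It lies in the ellipsoid with foci $p,q$ and major axis $(1+\varepsilon)|pq|$, hence within $\delta|pq|$ of the segment $pq$. Its directed edges $e$ satisfy
$$\sum_e|e|\big(1-\cos\angle(e,\vec{pq})\big)\le\varepsilon|pq|.$$
So the edges within angle $3\delta$ of $\vec{pq}$ have total length at least $|pq|/2$. Shortcutting the path also shows that, if $u$ precedes $z$ on it,
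$$\angle(\vec{uz},\vec{pq})\le3\delta\sqrt{|pq|/|uz|}.\tag{5}$$
Subpaths of shortest paths are shortest paths, so (5) applies to them too.

Let $\mathcal F$ be a set of ordered pairs of input points, with lengths in $[r/2,4r]$. Call two pairs *aligned* if their directions differ by at most $6\delta$ and their segments are within distance $8\delta r$. In that case each lies within $O(\delta r)$ of the line through the other. Let $\mu(f)\ge1$ count the pairs of $\mathcal F$ aligned with $f$.

**Lemma 9.** Choose a shortest path in $G$ for each pair in $\mathcal F$. The union of these paths has weight
$$\Omega\Big(r\sum_f\frac1{\mu(f)}\Big)\ge\Omega\Big(\frac{r|\mathcal F|^2}{\sum_f\mu(f)}\Big).$$
In particular, for the families below, $|\mathcal F|=O(M\max_f\mu(f)/r)$.

*Proof.* Let $f$ charge $|e|/\mu(f)$ to each directed edge $e$ of its path that is within angle $3\delta$ of $f$. It charges at least $r/(4\mu(f))$ in total. Pairs charging the same directed edge are pairwise aligned, so that edge receives at most $|e|$. The second bound is Cauchy–Schwarz. $\square$

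### 4.2 Dimensions at least three

Partition $X$ by a grid of side $\delta$ into $O(\delta^{-d})$ boxes $J$, containing $n_J$ points each. Consider pairs in a common box with length in $[r,2r)$, where $\eta\le r=O(\delta)$. The endpoints of pairs aligned with a given pair lie within $O(\varepsilon)$ of a segment of length $O(r)$. Thus $\mu=O(r^2/\varepsilon^2)$, and there are $O(Mr/\varepsilon^2)$ such pairs. Also $|X|=O(M/\varepsilon)$, by the argument for (1). Summing over dyadic $r$ gives
$$\sum_Jn_J^2=O(M\delta^{-3}).$$
By Cauchy–Schwarz, $E\le|X|^2=O(M\delta^{-d-3})$.

For the other bound, put $n_0=\delta^{-(d+1)/2}$. Boxes with $n_J>n_0$ contain $O(M\delta^{-3}/n_0)$ points, and each such point buys $O(\delta^{2-2d})$ edges. Among the edges bought by the remaining points, each is aligned with $O(n_0/\delta)\cdot O(\delta^{1-d})$ others. By Lemma 9,
$$E=O\big(M\delta^{-2d-1}/n_0+Mn_0\delta^{-d}\big)=O(M\delta^{-(3d+1)/2}).$$
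This proves (4) for $d\ge3$.

### 4.3 The plane: edges of one point

Now let $d=2$ and put
$$\Gamma=\delta^{-1/7}.$$
Our goal is $E=O(M\Lambda^2/(\Gamma\delta\varepsilon))$, since $\Gamma\delta\varepsilon=\varepsilon^{10/7}$. Partition the directions into $\lceil2\pi/\delta\rceil$ equal *sectors*.

**Lemma 10.** For every $a\in P$, we have $|B(a)|=O(M\Lambda^2/(\Gamma\delta))$.

The idea is a dichotomy. Paths in $G$ from $a$ to $B(a)$ either use edges that few of them can share, or pass through many vertices near $B(a)$. Those vertices are input points, so $G$ must also connect them to $B(a)$ with small stretch.

*Proof.* Write $B=B(a)$. By Lemma 5, distinct $b,b'\in B$ satisfy
$$\angle bab'\ge c_0\max\{\varepsilon,\delta\sqrt{|bb'|}\},\qquad c_0=1/30.\tag{6}$$

**Strip bound.** *Let $B'\subseteq B$ lie in a rectangle of length $\ell$ in direction $e$ and of width $\omega$. Suppose $\angle(\vec{ab},e)\le\phi\le\pi/4$ for all $b\in B'$, and $\phi^2\ell=O(\varepsilon)$. Then $|B'|=O(1+\omega/\varepsilon)$.*

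To see this, cut the rectangle into $O(1)$ pieces of length $\ell'$ with $\phi\sqrt{\ell'}\le c_0\delta/4$. Let $b,b'$ lie in one piece and differ by $\xi$ along $e$ and by $\zeta$ across $e$. With $\theta=\angle bab'$, inequality (6) gives
$$\theta/2\le\operatorname{dist}(b',\text{line }ab)\le\zeta+\phi\xi\le\zeta+\phi\sqrt{\ell'|bb'|}\le\zeta+\theta/4.$$
So $\zeta\ge c_0\varepsilon/4$, which proves the strip bound.

**Step 1: paths with a jump.** For $b\in B$, fix a shortest $a$–$b$ path $\pi_b$ in $G$. A directed edge $uz$ of $\pi_b$ is a *jump for $b$* if $|ub|\ge\Gamma\delta$ and $|zb|\le|ub|/\Gamma^2$.

Fix a directed edge $uz$ of length $\ell$ that is a jump for some $b$. Then $\ell/2\le|ub|\le2\ell$, so $\ell\ge\Gamma\delta/2$. If $z\ne b$, apply (5) to $\vec{uz}$ and $\vec{zb}$ on the subpath from $u$ to $b$. Their angle is $O(\delta\sqrt{\ell/|zb|})$. In all cases, $b$ is therefore within $O(\delta\ell/\Gamma)$ of the line $uz$. Applying (5) to the whole path gives $\angle(\vec{uz},\vec{ab})=O(\delta/\sqrt\ell)$.

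By the strip bound, $uz$ is a jump for $O(\ell/(\Gamma\delta))$ points. Summing over edges, $O(M/(\Gamma\delta))$ points of $B$ have a jump.

**Step 2: paths without a jump.** Suppose $b$ has no jump. Set $u_0=a$. While $|u_jb|\ge\Gamma\delta$, let $u_{j+1}$ be the last vertex of $\pi_b$ whose distance to $b$ exceeds $|u_jb|/\Gamma^2$. It comes strictly after $u_j$, because there is no jump. Hence $|u_{j+2}b|\le|u_jb|/\Gamma^2$ whenever $u_{j+2}$ is defined, and the process stops after $O(1)$ steps. By (5), $\angle(\vec{u_{j+1}b},\vec{u_jb})\le3\Gamma\delta$. So the last vertex $z_b$ satisfies
$$\delta/\Gamma<|z_bb|<\Gamma\delta,\qquad\angle(\vec{z_bb},\vec{ab})=O(\Gamma\delta).\tag{7}$$
Split these points $b$ into $O(\Lambda)$ sets $B^r$ on which $|z_bb|\in[r,2r)$, with $\delta/\Gamma\le r\le\Gamma\delta$. It remains to show $|B^r|=O(M\Lambda/(\Gamma\delta))$.

**Step 3: wedges.** Divide every sector at $a$ into equal wedges of angle $h=\Theta(\delta\sqrt r)$, with $h\le c_0\delta\sqrt r/2$. By (6), the points of $B$ in one wedge have diameter at most $r/4$. Lemma 9, with one pair per sector, shows that $B$ meets $O(M)$ sectors. So it meets $O(M/\sqrt r)$ wedges. Put
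$$m_0=\frac{\sqrt r}{\Gamma\delta}.$$
Wedges with fewer than $m_0$ points of $B^r$ contain $O(M/(\Gamma\delta))$ such points in total.

Consider a wedge whose set $W$ of points of $B^r$ has size $m\ge m_0$. Take $a$ as the origin and the wedge's bisector as the positive $x$-axis. Note that $\Gamma\delta r=O(h)$. By (7), for $b,b'\in W$ the segment $z_bb'$ has length in $[r/2,4r]$ and lies within $O(h)$ of the axis. Its angle with the axis is thus at most some $\phi=\Theta(\delta/\sqrt r)$. The strip bound gives:

$(*)$ A strip of width $\omega$ making angle at most $\phi$ with the axis contains $O(1+\omega/\varepsilon)$ points of $W$.

Put $g=C_1\Gamma\delta r\ge\varepsilon$, for a large constant $C_1$. Greedily select $b_1,\dots,b_v\in W$ in increasing order of $y$-coordinate, with gaps at least $g$. By $(*)$,
$$v=\Omega(m\varepsilon/g)=\Omega\big(1/(\Gamma^2\sqrt r)\big).$$
Write $z_j=z_{b_j}$. By (7), the $y$-coordinates of $z_j$ and $z_k$ differ by at least $|j-k|g/2$.

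**Step 4: counting aligned pairs.** Let $\mathcal F=\{(z_j,b):j\le v,\ b\in W\}$. If $(z_k,b')$ is aligned with $(z_j,b)$, then $z_k$ and $b'$ are within $O(\delta r)$ of the line $z_jb$. Given $j$ and $b$, statement $(*)$ leaves $O(\nu)$ choices of $b'$, where $\nu=1+r/\delta$.

Fix $j\ne k$. We count the $b\in W$ for which $z_k$ is within $O(\delta r)$ of the line $z_jb$. If there is one, then
$$|j-k|g/2\le\phi|z_jz_k|+O(\delta r),$$
so $|z_jz_k|=\Omega(|j-k|g/\phi)$. Every such line $z_jb$ then makes angle
$$O(\delta r/|z_jz_k|)=O\big(\phi/(\Gamma|j-k|)\big)$$
with the line $z_jz_k$. All these $b$ therefore lie in a strip of width $O(r\phi/(\Gamma|j-k|))$ around one of the lines $z_jb$. By $(*)$, their number is $O(1+m_0/|j-k|)=O(m/|j-k|)$.

Summing over $j$ and $k$, including $j=k$, gives $\sum_f\mu(f)=O(\nu vm\Lambda)$. By Lemma 9, the paths of $\mathcal F$ have a union of weight
$$\Omega\Big(\frac{rvm}{\nu\Lambda}\Big)\ge\Omega\Big(\frac m\Lambda\cdot\frac{\min\{r,\delta\}}{\Gamma^2\sqrt r}\Big)\ge\Omega\Big(\frac m\Lambda\,\delta^{1/2}\Gamma^{-5/2}\Big)=\Omega\Big(\frac{m\Gamma\delta}{\Lambda}\Big).$$
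These paths lie in the region $x\ge1/2$, $|y|=O(h)$. So each edge of $G$ is used by $O(1)$ wedges. Summing over wedges gives $|B^r|=O(M\Lambda/(\Gamma\delta))$. $\square$

### 4.4 The plane: reducing to $O(1/\varepsilon)$ points

Lemma 10 proves (4) when $|P|=O(1/\varepsilon)$. We now pay for the edges of all but $O(1/\varepsilon)$ points in another way.

Fix $\ell\in[\varepsilon,1]$. For each sector $\sigma$, tile the plane by a grid of half-open $\ell\times\delta\ell$ rectangles, with long side parallel to the bisector of $\sigma$. Call them *$\sigma$-cells of length $\ell$*. A $\sigma$-cell is *active* if it contains some $a\in X$ whose cone $a+\sigma$ contains a point of $X$ at distance at least $\ell$ from $a$.

**Lemma 11.** Over all sectors, there are $O(M\Lambda/\ell)$ active cells of length $\ell$.

*Proof.* For each $\sigma$, keep the largest of the four parity classes of active cells. Choose a witness $a$ in each kept cell. Two witnesses for $\sigma$ then differ by at least $\ell$ along the bisector or by at least $\delta\ell$ across it.

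Pair $a$ with the nearest point of $X\cap(a+\sigma)$ at distance at least $\ell$. Split these pairs into $O(\Lambda)$ length classes $[r,2r)$ with $r\ge\ell$. Within a class, the pairs aligned with a given pair come from $O(1)$ sectors. For each such sector, their witnesses lie in an $O(r)\times O(\delta r)$ rectangle parallel to the bisector. Cut it into $O(1)$ pieces of diameter less than $r$.

Let $a,a'$ be witnesses in one piece. If $a'$ is at least $\ell$ ahead of $a$ along the bisector, then $a'\notin a+\sigma$, by the choice of the partner of $a$. So in all cases $a$ and $a'$ differ by $\Omega(\delta\ell)$ across the bisector. Hence $\mu=O(r/\ell)$, and Lemma 9 gives $O(M/\ell)$ pairs per class. $\square$

Call $(a,\sigma)$ *used* if $a\in P$ and $a+\sigma$ meets $B(a)$. A used pair accounts for $O(1/\delta)$ edges.

**Lemma 12.** There is a set $P^*\subseteq P$ of $O(1/\varepsilon)$ points such that only $O(M\Lambda/(\Gamma\varepsilon))$ used pairs $(a,\sigma)$ have $a\notin P^*$.

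*Proof.* Let $k(a)$ count the sectors $\sigma$ for which $a+\sigma$ meets $X\setminus\{a\}$.

**Points that see many sectors.** Take $\ell=\Gamma\varepsilon$. Call $\sigma$ *crowded at $a$* if some $a'\in X\setminus\{a\}$ with $|aa'|\le2\ell$ lies within $\delta\ell$ of the line through $a$ parallel to the bisector of $\sigma$. One point $a'$ crowds $O(\ell/|aa'|)$ sectors. Since $X$ is $\eta$-separated, summing over dyadic annuli shows that at most $C_2\Gamma^2$ sectors are crowded at $a$, for a constant $C_2$.

If $\sigma$ is counted by $k(a)$ and is not crowded, then the $\sigma$-cell of $a$ is active and contains no other point of $X$. By Lemma 11,
$$\sum_{a:\,k(a)\ge2C_2\Gamma^2}k(a)=O(M\Lambda/(\Gamma\varepsilon)).$$
Discard these points, and let $P_0=\{a\in P:k(a)<2C_2\Gamma^2\}$.

**Four rounds of pruning.** Put $t=\delta^{-1/2}$ and $\ell_j=\varepsilon t^j$, so that $\ell_4=1$. For $j=1,\dots,4$, let $P_j$ consist of the points of $P_{j-1}$ that lie in some cell of length $\ell_j$, for any sector, containing at least $t^j/\Gamma$ points of $P_{j-1}$.

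Suppose $(a,\sigma)$ is used and $a\in P_{j-1}\setminus P_j$. Then its $\sigma$-cell of length $\ell_j$ is active and has fewer than $t^j/\Gamma$ points of $P_{j-1}$. By Lemma 11, the number of such pairs is
$$O\big((t^j/\Gamma)\,M\Lambda/\ell_j\big)=O(M\Lambda/(\Gamma\varepsilon)).$$

We claim that every disk of radius $\ell_j$ contains $O(t^j)$ points of $P_j$. The case $j=4$ proves the lemma with $P^*=P_4$. The case $j=0$ follows from separation.

For $j\ge1$, suppose the disk contains a point of $P_j$. Take a cell $T$ that witnesses its membership, and use the long midline of $T$ as the $x$-axis. Suppose some $p\in P_0$ in the disk is at distance at least $\ell_{j-1}$ from this axis.

Let $q,q'\in T$ lie in one sector at $p$, with $x$-coordinates differing by $\xi$. Twice the area of the triangle $pqq'$ is $O(\delta\ell_j^2)$, because its angle at $p$ is at most $\delta$. Expanding the determinant shows that it is at least $\xi\ell_{j-1}/2-O(\delta\ell_j^2)$. Since $\delta\ell_j^2=\ell_{j-1}^2$, we get $\xi=O(\ell_{j-1})$.

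By induction, each sector at $p$ thus contains $O(t^{j-1})$ points of $P_{j-1}\cap T$. Therefore $k(p)=\Omega(t/\Gamma)=\Omega(\delta^{-5/14})$. For small $\varepsilon$, this contradicts $k(p)<2C_2\delta^{-4/14}$.

So all points of $P_0$ in the disk are within $\ell_{j-1}$ of the axis. They are covered by $O(t)$ disks of radius $\ell_{j-1}$, and the claim follows by induction. $\square$

Lemmas 10 and 12 give
$$E=O\Big(\frac1\varepsilon\cdot\frac{M\Lambda^2}{\Gamma\delta}+\frac{M\Lambda}{\Gamma\varepsilon}\cdot\frac1\delta\Big)=O(\varepsilon^{-10/7}\Lambda^2M).$$
This proves (4) in the plane and completes the proof of Theorem 2.

## 5. Lower bounds: proof of Theorem 3

Put $s=10\varepsilon$, and let $U,V$ be subsets of the grid $s\mathbb Z^{d-1}\cap[0,1/(2\sqrt d)]^{d-1}$. First present $B=\{0\}\times V$. Then present the layers
$$A_j=\{2-js\}\times U,\qquad j=0,1,\dots,\lfloor1/s\rfloor.$$

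Once $A_j$ has arrived, the spanner must contain every edge $ab$ with $a\in A_j$ and $b\in B$. To see this, note that $\sqrt{\xi^2+|u-v|^2}$ increases with $\xi\ge1$, and is $\frac12$-Lipschitz in each of $u,v$ on our box. Let $z$ be any third point present. If $z\in B$, then $\Delta(a,z,b)\ge|zb|/2$. Otherwise $\Delta(a,z,b)\ge|az|/2$. In both cases $\Delta(a,z,b)\ge5\varepsilon>\varepsilon|ab|$.

So every algorithm pays $\Omega(|U||V|/\varepsilon)$. We now present further points that make OPT small. The sequences are fixed in advance, so the bounds also hold for randomized algorithms.

**The plane.** Take $w=\lfloor\varepsilon^{-1/3}\rfloor$, $U=\{0\}$ and $V=\{s,2s,\dots,ws\}$. The algorithm pays $\Omega(\varepsilon^{-4/3})$. Finally present the point $o=(r,0)$, where $r=(ws)^2/\varepsilon=O(\varepsilon^{1/3})$.

Join consecutive points on the $x$-axis, join consecutive points of $B$, and join $o$ to every point of $B$. This graph has weight at most $2+ws+w(r+ws)=O(1)$. For $\xi\ge1$, its path from $(\xi,0)$ to $(0,y)\in B$ has length
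$$\xi-r+\sqrt{r^2+y^2}\le\xi+\varepsilon/2.$$
All other distances are preserved exactly. So $\mathrm{OPT}=O(1)$, and the ratio is $\Omega(\varepsilon^{-4/3})$.

**General dimension.** Let $U=V$ be the whole grid. The algorithm pays $\Omega(\varepsilon^{1-2d})$. Choose $N=\lceil\varepsilon^{-d}\rceil$ further points independently and uniformly in $[0,2]^d$. Define $R$ by $R^d=C_3\varepsilon^d\delta^{1-d}\Lambda$, for a large constant $C_3$.

For points $a,b$ with $|ab|>2R$, consider the set of $z\in[0,2]^d$ with
$$0<|az|\le R,\qquad\angle zab\le\delta/2.\tag{8}$$
There are $\Omega(1/\delta)$ disjoint balls of radius $\delta R/20$ centered on $ab$, at distances between $R/4$ and $R/2$ from $a$. Their points satisfy (8), and each ball has at least a $2^{-d}$ fraction of its volume in the cube. So the set has volume $\Omega(R^d\delta^{d-1})$. Conditioned on $a$ and $b$, the other random points all miss it with probability $\exp(-\Omega(C_3\Lambda))$.

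By a union bound, with probability at least $3/4$ every such pair of input points has an input point $z$ satisfying (8). The expected number of pairs at distance at most $2R$ is $O(N^2R^d)$. By Markov's inequality, we can fix a choice of points for which both properties hold. Present these points.

Join all pairs at distance at most $2R$. This graph has weight $O(N^2R^{d+1})$. If $|ab|>2R$, a point $z$ satisfying (8) has
$$|zb|\le|ab|-(1-\varepsilon/4)|az|.$$
Hence $|az|+(1+\varepsilon)|zb|\le(1+\varepsilon)|ab|$. By induction on distance, the graph is a $(1+\varepsilon)$-spanner. The competitive ratio is therefore
$$\Omega\Big(\frac{\varepsilon^{1-2d}}{N^2R^{d+1}}\Big)=\Omega\big(\varepsilon^{-d/2-1/(2d)}\Lambda^{-1-1/d}\big).\qquad\square$$

## References

1. S. Bhore, A. Filtser, H. Khodabandeh, C. D. Tóth. Online spanners in metric spaces. ESA 2022; *SIAM J. Discrete Math.*, 2024. arXiv:2202.09991.
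2. S. Bhore, C. D. Tóth. Online Euclidean spanners. ESA 2021. arXiv:2107.00684.
3. H. Le, S. Solomon. Truly optimal Euclidean spanners. FOCS 2019.
4. G. Narasimhan, M. Smid. *Geometric Spanner Networks*. Cambridge University Press, 2007.
5. J. Gao, L. J. Guibas, A. Nguyen. Deformable spanners and applications. *Comput. Geom.* 35, 2006.
6. P. W. Jones. Rectifiable sets and the traveling salesman problem. *Invent. Math.* 102, 1990.
7. S. Bhore, C. D. Tóth. On Euclidean Steiner $(1+\varepsilon)$-spanners. STACS 2021. arXiv:2010.02908.
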